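\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Pa}{\partial}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}

\title{Equivalence of non-proper functions and polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Thom's problem of deciding whether a smooth function on $\R^n$ becomes a polynomial after a change of coordinates, without assuming that the function is proper. For functions with finitely many critical points we solve the problem up to adding squares of new variables. Apart from a local condition at the critical points and a finiteness condition at the end of $\R^n$, the only obstruction is the parity of the Euler characteristics of the fibers. When the Milnor numbers are finite and there is no bifurcation at infinity, we give a criterion which needs no new variables, extending a theorem of Shiota on proper functions. As an application, every Nash function is equivalent to a polynomial after a generic linear perturbation.
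\end{abstract}

\maketitle

\section{Introduction}

Two smooth functions $f,g$ on $\R^n$ are \emph{equivalent}, written $f\sim g$, if $g=f\circ\Phi$ for a diffeomorphism $\Phi$ of $\R^n$. The problem of recognizing the functions which are equivalent to polynomials goes back to Thom \cite{Thom}, who solved it for $n=1$. Shiota \cite{Shiota} proved that for $n\neq4,5$ a \emph{proper} function is equivalent to a polynomial if it has finitely many critical points, each of finite Milnor number. Sufficient conditions for equivalence to a rational function are given in \cite{Shiota} and by Kucharz \cite{Kucharz}.

Properness is far from necessary when $n\geq2$: no polynomial of odd degree is proper. A non-proper function has non-compact fibers, which may be knotted at infinity and may change their topology at a regular value. Approximation on compact sets controls neither phenomenon. The problem for a single fiber was solved by Calcut and King \cite{CK}, following work of Akbulut and King \cite{AK1,AK2}: the interior of a compact hypersurface properly embedded in a ball is isotopic to a nonsingular real algebraic set. We know of no result for $n\geq3$ which treats all the fibers of a general non-proper function at once.

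Our starting point is the way Hayano \cite{Hayano} removed properness from a different problem, that of stability of Morse functions. A function $f$ is \emph{end-trivial at $y\in\R$} if there are an open interval $I\ni y$ and an open set $V$ with compact complement such that $f:f^{-1}(I)\cap V\to I$ is a trivial smooth fiber bundle. Hayano uses such a trivialization to cancel a motion of the target by a motion of the source which is not small at infinity. We use the same device to compare a function with a polynomial which is not close to it at infinity. To allow values at which end-triviality fails, we lift a flow of the target which fixes those values.

Here are the definitions. A \emph{scale} is a finite set $E=\{e_0<\dots<e_{2l}\}\subset\R$, where $l\geq0$. Let $\psi_s$ be the flow on $\R$ of the vector field
\[
\beta(y)=\beta_E(y)=(1+y^2)^{-l}\prod_{j=0}^{2l}(y-e_j).
\]
The point $e_j$ is attracting for odd $j$ and repelling for even $j$. A function on $\R^n$ is \emph{$E$-conical} if it is equivalent to a function $g$ satisfying
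\begin{equation}\label{Eq:normal}
g(r\theta)=\psi_{\log r}(w(\theta))\qquad(r\geq1,\ \theta\in S^{n-1}),
\end{equation}
where $w$ is a smooth function on $S^{n-1}$ having each $e_j$ as a regular value. For $E=\{0\}$ the formula reads $g(r\theta)=rw(\theta)$. Finally, the \emph{$k$-th suspension} of $f$ is the function $f^{[k]}(x,u)=f(x)+|u|^2$ on $\R^n\times\R^k$, where $k\geq0$.

\begin{theorem}\label{T:main}
Let $f$ be a smooth function on $\R^n$ with finitely many critical points. Some suspension of $f$ is equivalent to a polynomial if and only if some suspension of $f$ satisfies the following conditions:
\begin{enumerate}[\rm(P1)]
\item Its germ at each critical point is equivalent to a Nash germ.
\item It is $E$-conical for some scale $E$.
\item With finitely many exceptions, the Euler characteristics of its fibers have the same parity.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:endtrivial}
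Let $n\geq2$, and let $f$ be a smooth function on $\R^n$ with finitely many critical points, each of finite Milnor number. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $f$ is equivalent to a polynomial $P$ with $|\nabla P(x)|\to\infty$ as $|x|\to\infty$.
\item $f$ is $\{0\}$-conical.
\end{enumerate}
If $n\neq4,5$, they are also equivalent to:
\begin{enumerate}[\rm(a)]
\setcounter{enumi}{2}
\item $f$ is end-trivial at every point of $\R$, and some regular fiber of $f$ is diffeomorphic to the interior of a compact manifold, possibly without boundary.
\end{enumerate}
\end{theorem}

\noindent
We make two comments. First, (P1) holds whenever the Milnor numbers are finite, by finite determinacy, and both (P1) and (P2) hold for every Nash function with finitely many critical points. Necessity of (P3) is known \cite{PS}. The content of Theorem~\ref{T:main} is that there is no other obstruction, however complicated the bifurcations at infinity are. Second, suspensions cannot be omitted from Theorem~\ref{T:main}, since the bounded function $1/(1+|x|^2)$ satisfies (P1)--(P3). Outside the situation of Theorem~\ref{T:endtrivial}, we do not determine how many squares are needed. A proper function satisfies (c), so Theorem~\ref{T:endtrivial} contains the theorem of Shiota quoted above.

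Section~\ref{S:prelim} collects basic properties of conical functions. We prove Theorem~\ref{T:main} in Section~\ref{S:main} and Theorem~\ref{T:endtrivial} in Section~\ref{S:endtrivial}. Section~\ref{S:appl} contains two applications to Nash functions. The appendix proves the version of the theorem of Calcut and King used in Section~\ref{S:endtrivial}.

\section{Preliminaries}\label{S:prelim}

We write $r=|x|$, and denote by $B_r$ and $S_r$ the closed ball and the sphere of radius $r$ about the origin. A \emph{domain} is a compact, possibly empty, submanifold of codimension $0$. A \emph{Nash} function is a smooth semialgebraic function. A \emph{regular} function on $\R^n$ is a quotient $A/B$ of polynomials with $B>0$. The ideal of $C^\infty(\R^n)$ generated by the partial derivatives of $g$ is denoted by $J(g)$. We use freely Hardt's triviality theorem, the curve selection lemma, the semialgebraic Sard theorem and polynomial growth of semialgebraic functions; see \cite{BCR}.

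\subsection{Conical functions}

In the situation of \eqref{Eq:normal}, we call the sequence of domains $W_j=\{w\leq e_j\}$ a \emph{flag} of the function. Two flags are \emph{isotopic} if one is carried to the other by a diffeomorphism of the sphere which is isotopic to the identity.

A point $x\neq0$ is a \emph{tangency point} of $f$ if $\nabla f(x)$ is a multiple of $x$. We say that $f$ is \emph{$E$-radial for $r\geq r_0$} if there is a constant $\Lambda$ such that
\begin{equation}\label{Eq:radial}
\Pa_rf\neq0\quad\text{and}\quad 0<\frac{\beta(f)}{r\,\Pa_rf}<\Lambda
\end{equation}
at every tangency point with $r\geq r_0$. For fixed $\Lambda$, this is an open semialgebraic condition on the $1$-jet of $f$ at each point.

\begin{lemma}\label{L:radial}
Let $f$ be $E$-radial for $r\geq r_0$.
\begin{enumerate}[\rm(1)]
\item $f$ is $E$-conical, with $w(\theta)=f(r_0\theta)$.
\item If $g$ is also $E$-radial for $r\geq r_0$ and $g=f$ near $B_{r_0}$, then $g\sim f$.
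\end{enumerate}
\end{lemma}

\begin{proof}
Near each point of $\{r\geq r_0\}$ there is a vector field $v$ with
\[
vf=\beta(f),\qquad 0<vr<\Lambda r.
\]
Near a tangency point we take $v=(\beta(f)/\Pa_rf)\Pa_r$, and at the other points $(f,r)$ is a submersion. The conditions are convex, so a partition of unity gives such a field on a neighborhood of $\{r\geq r_0\}$. Its flow $\phi_s$ is defined for all $s\geq0$ and satisfies $f\circ\phi_s=\psi_s\circ f$. The map $e^s\theta\mapsto\phi_s(r_0\theta)$ is a diffeomorphism from $\{r\geq1\}$ onto $\{r\geq r_0\}$. It extends over the ball by uniqueness of collars. Each $e_j$ is a regular value of $w$, because $\beta(f)\neq0$ at tangency points. This proves (1).

For (2), choose the fields for $f$ and $g$ so that they agree near $S_{r_0}$. The diffeomorphism matching the two flows is then the identity near $S_{r_0}$, and we extend it by the identity.
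\end{proof}

\begin{lemma}\label{L:flag}
If $f$ and $g$ are $E$-conical functions on $\R^n$ with isotopic flags, then $f$ is equivalent to a function which equals $g$ outside a compact set.
\end{lemma}

\begin{proof}
We may assume that $f$ and $g$ have the form \eqref{Eq:normal}, with functions $w$ and $w'$. Let $h$ be a diffeomorphism, isotopic to the identity, carrying the flag of $g$ to that of $f$. Off $(w')^{-1}(E)$ put
\[
\tau=\int_{w\circ h}^{w'}\frac{dy}{\beta(y)}.
\]
Near $(w')^{-1}(e_j)$ this is the sum of $\beta'(e_j)^{-1}\log\bigl((w'-e_j)/(w\circ h-e_j)\bigr)$ and a smooth function. Hence $\tau$ extends smoothly to the sphere, and $w'=\psi_\tau(w\circ h)$. For large $r$ we get $f(re^{\tau(\theta)}h(\theta))=g(r\theta)$. Switching on $\tau$, and then the isotopy to $h$, slowly as $\log r$ grows, we obtain a diffeomorphism of $\R^n$ equal to $r\theta\mapsto re^{\tau(\theta)}h(\theta)$ for large $r$.
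\end{proof}

For $y\in\R$ we define $j(y)\in\{0,\dots,2l\}$ by $\lim_{s\to-\infty}\psi_s(y)=e_{j(y)}$. Thus $j(e_{2i-1})=2i-1$, and $j(y)=2i$ for $e_{2i-1}<y<e_{2i+1}$, where $e_{-1}=-\infty$ and $e_{2l+1}=\infty$.

\begin{lemma}\label{L:normal}
Let $f$ have the form \eqref{Eq:normal}, with flag $(W_j)$.
\begin{enumerate}[\rm(1)]
\item If the attracting points of a scale $E'$ include those of $E$, then $f$ is $E'$-radial for large $r$.
\item For each $y$ and all large $r$, the set $\{f\leq y\}\cap S_r$ is obtained from $rW_{j(y)}$ by adding or removing a thin collar, or is equal to it.
\item If $y$ is not an attracting point of $E$, then $f$ is end-trivial at $y$. If $y$ is also a regular value, then $f^{-1}(y)$ is the interior of a compact manifold and $\chi(f^{-1}(y))\equiv\chi(W_{j(y)})\pmod2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tangency points with $r\geq1$ are the points $r\theta$ with $dw_\theta=0$. The critical values of $w$ form a compact set disjoint from $E$. So, as $r\to\infty$, the values of $f$ at tangency points approach the attracting points and $\pm\infty$ uniformly, without reaching them. Since $r\Pa_rf=\beta_E(f)$, and $\beta_{E'}/\beta_E$ has finite positive limits at those points, (1) follows. For (2), note that $f(r\theta)\leq y$ if and only if $w(\theta)\leq\psi_{-\log r}(y)$.

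In (3), the map $(f,r)$ is a proper submersion over $I\times(r_0,\infty)$ for a small interval $I\ni y$ and large $r_0$. By Ehresmann's theorem $f$ is end-trivial at $y$, and a regular fiber $f^{-1}(y)$ is diffeomorphic to the interior of $F=f^{-1}(y)\cap B_r$ for large $r$. The boundary of $\{f\leq y\}\cap B_r$ is the union of $F$ and a copy of $W_{j(y)}$ along $\Pa F$. Boundaries of compact manifolds have even Euler characteristic, so $\chi(F)+\chi(W_{j(y)})$ is even.
\end{proof}

The first half of the next proof is the usual argument of Tougeron \cite{Tougeron}.

\begin{lemma}\label{L:perturb}
Let $g$ be $E$-radial for $r\geq r_0$, and let $\pi_1,\dots,\pi_p\in J(g)^2$. There is $\e>0$ with the following property. If $P$ is $E$-radial for $r\geq r_0$, and $P-g=\sum\pi_i\zeta_i$ on $B_{2r_0}$ with smooth functions $\zeta_i$ of $C^1$-norm less than $\e$, then $P\sim g$.
\end{lemma}

\begin{proof}
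Fix a function $\kappa$ supported in $\Int B_{2r_0}$ and equal to $1$ near $B_{r_0}$. Put $h=\kappa(P-g)$ and $g_s=g+sh$ for $s\in[0,1]$. The functions $\pi_i$ and their first derivatives lie in $J(g)$. Hence $h=\langle\nabla g,\xi\rangle$ and $\nabla h=A\nabla g$ for a vector field $\xi$ and a matrix function $A$, both smooth with compact support, and $\|A\|<1$ if $\e$ is small. The field $\xi_s=-(1+sA^T)^{-1}\xi$ satisfies $\xi_sg_s=-h$, so its flow gives $g_1\sim g$. For small $\e$ the function $g_1$ is still $E$-radial for $r\geq r_0$, and it equals $P$ near $B_{r_0}$. Now apply Lemma~\ref{L:radial}(2).
\end{proof}

\subsection{Nash functions}

\begin{lemma}\label{L:nash}
Let $f$ be a Nash function on $\R^n$ with compact critical set. There is a finite set $C(f)\subset\R$ such that $f$ is $E$-radial for large $r$ whenever the attracting points of $E$ include $C(f)$. If $|\nabla f|$ is bounded away from $0$ outside a compact set, we can take $C(f)=\emptyset$.
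\end{lemma}

\begin{proof}
Trivialize the function $r$ on the set of tangency points over a half-line $(r_0,\infty)$, and let $\Gamma_i$ be the finitely many components of the part over this half-line. The set $\Gamma_i\cap S_r$ is connected and consists of critical points of $f|_{S_r}$, so $f$ has a constant value $h_i(r)$ on it. We may assume that the semialgebraic functions $h_i$ are smooth. Through each point of $\Gamma_i$ there is a continuous semialgebraic section of $r$. Differentiating $f$ along these sections, and using continuity, we get $\Pa_rf=h_i'(r)$ on $\Gamma_i$.

The critical set is compact, so $h_i'\neq0$ for large $r$. Therefore either $h_i=ar^b(1+o(1))$ or $h_i=c+ar^{-b}(1+o(1))$, with $a\neq0$ and $b>0$. Let $C(f)$ be the set of the numbers $c$ which occur. The quotient in \eqref{Eq:radial} tends to $1/b$ in the first case and to $-\beta'(c)/b>0$ in the second. In the second case $|\nabla f|=|h_i'|\to0$ on $\Gamma_i$.
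\end{proof}

\begin{lemma}\label{L:slice}
Let $G(x,z)$ be a Nash function on $\R^m\times\R$, and let $y_0<\dots<y_p$. Suppose that, outside a compact set, $\{G\leq y_p\}$ lies in a half-cylinder $\{|x|\leq c,\ z>0\}$ and $dG\neq0$ on each $G^{-1}(y_i)$. Then for large $r$ each $y_i$ is a regular value of $G|_{S_r}$, and one ambient isotopy of $\R^m$ carries the projections of the sets $\{G\leq y_i\}\cap S_r$ to the slices $\{G(\cdot,r)\leq y_i\}$.
\end{lemma}

\begin{proof}
It suffices to show that, for large $r$ and all $\tau\in[0,1]$, each $y_i$ is a regular value of $x\mapsto G(x,\sqrt{r^2-\tau|x|^2})$ on $\{|x|\leq c+1\}$. Otherwise there is a bounded semialgebraic curve $(x(z),\tau(z))$, defined for large $z$, on which $G=y_i$ and $\nabla_xG=\tau z^{-1}(\Pa_zG)x$. Differentiating $G=y_i$ gives $(1+\tau\langle x,x'\rangle/z)\Pa_zG=0$. Since $x'\to0$, we get $dG=0$ on the curve, a contradiction.
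\end{proof}

\subsection{Simple homotopy types}

By a theorem of Chapman \cite{Chapman}, a continuous surjection of compact polyhedra whose fibers are contractible polyhedra is a simple homotopy equivalence. In particular simplicity does not depend on triangulations. We call two finite increasing sequences $(X_i)$, $(Y_i)$ of compact polyhedra \emph{simply equivalent} if there are simple homotopy equivalences $X_i\to Y_i$ which commute with the inclusions up to homotopy.

\begin{lemma}\label{L:monotone}
Let $(Y_s)_{0<s\leq1}$ be a semialgebraic family of compact subsets of $\R^m$ whose total space is closed in $\R^m\times(0,1]$.
\begin{enumerate}[\rm(1)]
\item If $Y_s$ shrinks as $s$ decreases, then the inclusion of $Y_0=\bigcap Y_s$ in $Y_s$ is a simple homotopy equivalence for small $s$.
\item If $Y_s$ grows as $s$ decreases, and every compact subset of $Y=\bigcup Y_s$ lies in some $Y_s$, then $Y_s\to Y$ is a homotopy equivalence for small $s$.
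\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_{[a,b]}$ be the total space over $[a,b]$; in case (1) we allow $a=0$. It is compact, and its projection onto its largest slice has intervals as fibers. So this projection is a simple homotopy equivalence. In (1), triangulate the function $s$ on $Y_{[0,1]}$ (see \cite{ShiotaBook}). For small $b$ the set $Y_{[0,b]}$ is then a regular neighborhood of $Y_0$ and collapses to it. In (2), Hardt's theorem gives $Y_{[a,b]}\cong Y_b\times[a,b]$ for small $b$. Hence $Y_b\to Y_a$ is a homotopy equivalence for all $a<b$, and we pass to the limit in homotopy groups.
\end{proof}

\section{A necessary and sufficient condition after suspension}\label{S:main}

A polynomial with finitely many critical points satisfies (P1), and it satisfies (P2) by Lemmas~\ref{L:nash} and \ref{L:radial}. By \cite{PS}, the Euler characteristic of its fiber over $y$ is a finite sum of signs of polynomials in $y$, which gives (P3). We will deduce the converse from the following four claims. The parity condition enters only in Claim~2.

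\medskip\noindent{\bf Claim 1.}
Let $f\in C^\infty(\R^n)$ and $g\in C^\infty(\R^{n'})$ be $E$-conical with simply equivalent flags. For all large $M$, the function $f^{[M-n]}$ is equivalent to a function which equals $g^{[M-n']}$ outside a compact set.

\medskip\noindent{\bf Claim 2.}
Let $E=\{e_0<\dots<e_{2l}\}$ be a scale. Let $K_0\subset\dots\subset K_{2l}$ be finite simplicial complexes such that $\chi(K_0),\chi(K_2),\dots,\chi(K_{2l})$ have the same parity. There is a regular function $G$ on a Euclidean space, with compact critical set, such that for any $y_0<\dots<y_p$ and all large $r$ the sequence $(\{G\leq y_i\}\cap S_r)_i$ is simply equivalent to $(K_{j(y_i)})_i$.

\medskip\noindent{\bf Claim 3.}
Let $g$ be a smooth function on $\R^M$ which equals a regular function outside a compact set. Suppose that $g$ has finitely many critical points, and that its germ at each of them is equivalent to the germ of a rational function without pole. Then $g$ is equivalent to a regular function.

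\medskip\noindent{\bf Claim 4.}
The first suspension of a regular function is equivalent to a polynomial.

\begin{proof}[Proof of Theorem~\ref{T:main}, assuming the claims]
We may assume that $f$ itself satisfies (P1)--(P3) and has the form \eqref{Eq:normal}. Triangulate its flag. By (P3) and Lemma~\ref{L:normal}(3), Claim~2 applies and gives a function $G$. Choose a scale $E'$ whose attracting points include $C(G)$ and those of $E$. By Lemmas~\ref{L:radial}, \ref{L:normal} and \ref{L:nash}, both $f$ and $G$ are $E'$-conical, with simply equivalent flags. By Claim~1, every high suspension of $f$ is equivalent to a function which equals a regular function outside a compact set.

To finish by Claims~3 and 4, we must see that a suspension of a Nash germ $h_1$ is equivalent to a rational germ. By the Artin--Mazur theorem \cite[Chapter 8]{BCR}, $h_1$ is the first component of a Nash germ $h$ with values in some $\R^q$ such that $F(x,h(x))=0$. Here $F(x,y)$ is a polynomial map to $\R^q$, and $F_y=\Pa F/\Pa y$ is invertible at the base point. Put
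\[
\phi(x,y)=y_1-(F_y^{-1}F)_1+c|F|^2 .
\]
On the graph of $h$ we have $\phi=h_1$ and $\Pa\phi/\Pa y=0$, and $\Pa^2\phi/\Pa y^2$ is positive definite for large $c$. By the Morse lemma with parameters, the germ of $\phi$ is equivalent to $h_1^{[q]}$.
\end{proof}

\subsection*{Proof of Claim 1}

We may assume that $f$ and $g$ have the form \eqref{Eq:normal}. Since $\beta(y)=y+O(1)$, we have $f=O(|x|)$, and $\Pa_rf=\beta(f)/|x|$ is bounded for $|x|\geq1$.

Put $\varrho=|(x,u)|$. A tangency point of $f^{[k]}$ with $u=0$ is a tangency point of $f$, and there the quotient in \eqref{Eq:radial} is $1$. At a tangency point with $u\neq0$ we have $\nabla f=2x$, so $x$ is bounded and the quotient tends to $1/2$ as $\varrho\to\infty$. Thus $f^{[k]}$ is $E$-radial for large $\varrho$, with flag $U_j=\{f^{[k]}\leq e_j\}\cap S_\varrho$.

Fix a large $\varrho$. On $U_j$ we have $|u|^2=O(\varrho)$, so we can use the coordinates $(\theta,u)$, where $\theta=x/|x|$. In the region $|x|\geq\varrho/2$, the function $f(\sqrt{\varrho^2-|u|^2}\,\theta)+|u|^2$ has positive derivative with respect to $|u|^2$. Hence
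\[
U_j=\{(\theta,u)\mid\theta\in W_j,\ |u|^2\leq\kappa_j(\theta)\},
\]
where $\kappa_j$ is smooth, positive on $\Int W_j$, and vanishes to first order on $\Pa W_j$. So $U_j$ is a tubular neighborhood, with rounded corners, of a slightly shrunken copy of $W_j$, which we call its \emph{spine}. The flag $(U_j)$ is simply equivalent to $(W_j)$. The same holds for the flag $(U_j')$ of a suspension of $g$.

Let $M\geq2\max(n,n')+6$, regard both flags as lying in $S^{M-1}$, and let $h_j:U_j\to U'_j$ be a simple equivalence between them. By Lemma~\ref{L:flag} it suffices to show that the flags are isotopic. This is the standard uniqueness argument for thickenings \cite{Mazur,Wall}, applied from the largest domain downwards.

Suppose that an isotopy has already moved $U_i$ onto $U'_i$, by a map homotopic to $h_i$, for every $i>j$. Put $Y=\Int U'_{j+1}$, or $Y=S^{M-1}$ if $j=2l$. The inclusion $U_j\to Y$ is homotopic to $h_j$; for $j=2l$ both maps are null-homotopic. Approximate $h_j$ on the spine by an embedding into $\Int U'_j$. By general position this embedding is isotopic in $Y$ to the inclusion of the spine. We extend the isotopy and shrink $U_j$ towards its spine. Then $U_j\subset\Int U_j'$, and this inclusion is homotopic to $h_j$.

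Let $Z=U'_j\setminus\Int U_j$. The spines have codimension at least $3$, so the maps $\Pa U_j\to U_j$, $\Pa U'_j\to U'_j$ and $Z\to U'_j$ are bijective on components and on their fundamental groups. By excision in the universal covers, $\Pa U_j\to Z$ is a simple homotopy equivalence. By duality $Z$ is an $h$-cobordism, so it is a product by the $s$-cobordism theorem \cite{Kervaire}. We can therefore expand $U_j$ onto $U'_j$. All these isotopies have compact support in $Y$, and the induction is complete.

\subsection*{Proof of Claim 2}

If $K_{2l}$ is empty we take $G=|x|^2$. Otherwise, fix a vertex $b$ of the first non-empty $K_j$. An algebraic family containing the complexes $K_j$ inevitably brings a second, conjugate copy with it. We will cut the second copy into contractible pieces and attach them, two at a time, to the first.

\medskip\noindent\emph{Step 1. Two copies of the complex.}
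Let $I$ be the vertex set of $K_{2l}$. For a simplex $\sigma$ put
\[
A_\sigma=\Bigl\{\xi\in\R^I\Bigm|\sum\xi_i=1,\ \xi_i=0\text{ for }i\notin\sigma\Bigr\},
\]
and let $A_j=\bigcup_{\sigma\in K_j}A_\sigma$. This algebraic set contains the standard realization of $K_j$. Consider
\[
\{(\xi,t,z)\mid\xi\in A_j,\ t^2=z\},
\]
and call its subset $\prod_i(\xi_i^2t+1)=0$ the \emph{cut}. Fix a large $z$ and remove the cut. What remains consists of the copy $A_j^+$ of $A_j$ at $t=\sqrt z$, which is intact, and the copy at $t=-\sqrt z$, with the hyperplanes $\xi_i=\pm z^{-1/4}$ removed.

For $\alpha\in\{+,0,-\}^I$, let $A_j^-(\alpha)$ be the part of the second copy on which $\xi_i>z^{-1/4}$, $|\xi_i|<z^{-1/4}$ or $\xi_i<-z^{-1/4}$ according as $\alpha_i$ is $+$, $0$ or $-$. It is non-empty exactly when the support $\sigma$ of $\alpha$ belongs to $K_j$ and some $\alpha_i$ is $+$. In that case choose a point $p_\alpha\in A_\sigma$ with sign vector $\alpha$, independently of $z$ and $j$. The set $A_j^-(\alpha)$ is a union of convex sets containing $p_\alpha$, so it is contractible.

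The \emph{level} of $p_\alpha$ is the least \emph{even} $j$ with $\sigma\in K_j$. Each simplex $\sigma$ contributes $2^{\dim\sigma+1}-1$ points $p_\alpha$, an odd number. For even $j>0$ the number of points of level $j$ is thus congruent to $\chi(K_j)-\chi(K_{j-2})$, which is even. Add a coordinate $\nu$, equal to $0$ on the sets considered so far. If the number of points of level $0$ is odd, we add to them the point $o$ with $(\xi,t,\nu)=(0,0,1)$. Now divide the points of each level into pairs.

\medskip\noindent\emph{Step 2. Joining the pieces.}
For each pair $\{p,p'\}$, with $p\neq o$, we add three more coordinates, which vanish on everything not associated with this pair. Let $L(s,T)$ be the polynomial of degree at most $2$ in $s$, with values in the $(\xi,t,\nu)$-space, such that
\[
L(1,T)=(p,T,0),\qquad L(0,T)=(b,-T,0),\qquad L(-1,T)=(p',T,0).
\]
If $p'=o$, the last condition is replaced by $L(-1,T)=o$. Put
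\[
\gamma(s,T)=\bigl(L(s,T),\ (s^3-s)(1,s,T),\ T^2\bigr).
\]
The middle entry gives the three new coordinates, and the last entry is $z$. The \emph{cut} of $\gamma$ is the image of the curve $s^2T=1$.

The complexification of $\gamma$ is a finite map, since $s^3-s$ and $T^2$ are among its components. So it takes complex algebraic sets to complex algebraic sets. Suppose that $\gamma(s,T)$ is real for complex $s,T$. If $s^3\neq s$, then $s$ and $T$ are real. If $s^3=s$, then $T$ is real, except possibly when $s=-1$ and $p'=o$. Hence the cut of $\gamma$ is a real algebraic set. So is $\gamma(\R^2)$, once we add the line $\{o\}\times\R$ in the case $p'=o$.

Let $V_j$ be the union of the set of Step~1 and the sets belonging to the pairs of level at most $j$, with all the cuts removed. If $D=0$ is an equation for the union of the cuts, we add $1/D$ as a further coordinate. Then
\[
V_0\subset\dots\subset V_{2l}\subset\R^m\times\R
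\]
are closed algebraic sets. We write $(x,z)$ for the coordinates, and $V_j(z)\subset\R^m$ for the slices. We have $\nu=0$ on $V_{2l}\setminus V_0$, and $\nu=1$ on $V_{2l}(z)$ for $z<0$.

For large $z$ put
\[
X_j=V_j(z)\quad(j\text{ even}),\qquad X_j=V_{j-1}(z)\cup A_j^+\quad(j\text{ odd}).
\]
Each pair gives two embedded lines $\gamma(\R,\pm\sqrt z)$. They meet each other, and the rest of the set, only at parameter values $s=0,\pm1$. The line with $T=-\sqrt z$ is not cut. It joins the point $b\in A_j^+$ to the two pieces containing $p$ and $p'$. The line with $T=\sqrt z$ is cut at $s=\pm z^{-1/4}$ into three intervals, each containing exactly one of $0,\pm1$. Attaching first the uncut lines, then the pieces $A^-(\alpha)$, and then these intervals, we obtain:

\begin{enumerate}[($*$)]
\item $X_j$ is built from $A_j^+$ by successively attaching finitely many closed contractible semialgebraic sets, each at a single point.
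\end{enumerate}
From now on we regard $K_j$ as a subset of $A_j^+$.

\medskip\noindent\emph{Step 3. A family of regular functions.}
Put $\omega=1/(1+z^2)$ and
\[
a_0=-z^2,\qquad a_{2i-1}=e_{2i-1}-\frac{\omega t}{1+t^2},\qquad a_{2i}=e_{2i-1}+\omega\qquad(1\leq i\leq l).
\]
For large $|z|$ we have $a_0<a_1<\dots<a_{2l}$ on all of $\R^m$. Let $\varphi_j\geq0$ be a polynomial with zero set $V_j$. For $\lambda\in[0,1]$ and $\e,\delta>0$ define
\[
R=a_0+\sum_{j=0}^{2l-1}(a_{j+1}-a_j)\frac{\varphi_j}{\varphi_j+\delta}+\frac{\varphi_{2l}}{\delta}-\frac{z^3\nu^2}{1+\nu^2}+\lambda\omega^2+\e|x|^2.
\]
Fix $y\in\R$ and $\lambda$, and then $z$ with $|z|$ large. As $\delta$ decreases to $0$, the function $R(\cdot,z)$ increases to a lower semicontinuous function $R_0$. This is $+\infty$ off $V_{2l}(z)$, and
\[
R_0=a_j-\frac{z^3\nu^2}{1+\nu^2}+\lambda\omega^2+\e|x|^2\quad\text{on }V_j(z)\setminus V_{j-1}(z),
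\]
where $V_{-1}=\emptyset$. So the compact sets $\{R(\cdot,z)\leq y\}$ shrink to $Y_\e=\{R_0\leq y\}$.

If $z<0$, then $R_0\geq|z|^3/2-z^2>y$. Hence $\{R(\cdot,z)\leq y\}$ is empty for small $\delta$.

Let $z>0$. On $V_{2i-1}(z)\setminus V_{2i-2}(z)$ we have $t=\pm\sqrt z$, and
\[
a_{2i-1}+\lambda\omega^2=e_{2i-1}\mp z^{-5/2}(1+o(1)).
\]
It follows that $R_0-\e|x|^2$ is bounded by a constant less than $y$ on $X_{j(y)}$, and is greater than $y$ elsewhere. Thus the compact sets $Y_\e$ exhaust $X_{j(y)}$ as $\e\to0$, in the sense of Lemma~\ref{L:monotone}(2).

By that lemma, for small $\e$ the set $Y_\e$ has contractible intersection with each set attached in ($*$) and with each $A_\sigma\subset A^+_{j(y)}$. It also contains $K_{j(y)}$ and the attaching points. Since $A_\sigma\cap A_\tau=A_{\sigma\cap\tau}$, the sum theorem for torsion \cite[\S23]{Cohen} and induction on the number of simplices show that $K_{j(y)}\to A^+_{j(y)}\cap Y_\e$ is a simple homotopy equivalence. By ($*$), so is $A^+_{j(y)}\cap Y_\e\to Y_\e$. Lemma~\ref{L:monotone}(1) now shows that, for small $\e$ and then small $\delta$,
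\begin{equation}\label{Eq:good}
K_{j(y)}\hookrightarrow\{R(\cdot,z)\leq y\}\text{ is a simple homotopy equivalence.}
\end{equation}

\medskip\noindent\emph{Step 4. Choice of the parameters.}
Call $(y,\lambda,z,\e,\delta)$ \emph{good} if either $z>0$ and \eqref{Eq:good} holds, or $z<0$ and $\{R(\cdot,z)\leq y\}$ is empty. This depends only on the sign of $z$ and on the topological type of a pair of sets in a semialgebraic family. By Hardt's theorem the good parameters form a semialgebraic set. Hence the bounds $\e<\e_0(y,\lambda,z)$ and $\delta<\delta_0(y,\lambda,z,\e)$ in Step~3 can be taken semialgebraic.

For fixed $(y,\lambda)$, the graph of $\e_0$ lies in a plane algebraic curve whose degree is bounded independently of $(y,\lambda)$. Its Puiseux exponents at $z=\pm\infty$ are therefore uniformly bounded. So there is an integer $N_1$ such that, for every $(y,\lambda)$, we have $\omega^{N_1}<\e_0$ for large $|z|$. In the same way there is $N_2$ with $\omega^{N_2}<\delta_0(y,\lambda,z,\omega^{N_1})$ for large $|z|$.

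Substituting $\e=\omega^{N_1}$ and $\delta=\omega^{N_2}$ in $R$, we obtain regular functions $G_\lambda=G_0+\lambda\omega^2$ on $\R^m\times\R$. They tend to $+\infty$ as $|x|\to\infty$ with $z$ bounded.

For large $z$ the critical values of $G_0(\cdot,z)$ are given by finitely many semialgebraic functions $h_i(z)$. If the critical set of $G_\lambda$ is unbounded, it contains a semialgebraic arc going to infinity, on which $G_\lambda$ is constant. On this arc $z\to+\infty$, so some $h_i+\lambda\omega^2$ is eventually constant. This excludes only finitely many $\lambda$. Fix any other $\lambda$ and put
\[
G(x,z)=G_\lambda\bigl((1+z^2)^Nx,z\bigr).
\]
For large $z$ we have $G_\lambda\geq\omega^{N_1}|x|^2-2z^3$. So, if $N$ is large, every set $\{G\leq y\}$ lies in $\{|x|\leq1,\ z>0\}$ outside a compact set. Claim~2 now follows from \eqref{Eq:good} and Lemma~\ref{L:slice}.

\subsection*{Proof of Claim 3}

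Let $x_1,\dots,x_p$ be the critical points of $g$. The germ of $g$ at $x_i$ is equivalent to the germ at $x_i$ of a rational function $\phi_i$. Choose $c>0$ such that $\phi_i$ has no pole and no other critical point within distance $c$ of $x_i$. Put
\[
\iota_i(x)=x_i+\frac{c(x-x_i)}{1+|x-x_i|^2},\qquad g_i=\phi_i\circ\iota_i,\qquad\pi_i=|\nabla\phi_i|^2\circ\iota_i.
\]
The functions $g_i$ and $\pi_i$ are regular, $\pi_i$ vanishes only at $x_i$, and $\iota_i$ is a local diffeomorphism at $x_i$. After composing $\phi_i$ with a reflection if necessary, and $g$ with a compactly supported diffeomorphism, we have $g=g_i$ near $x_i$. The product $\pi=\prod\pi_i$ then lies in $J(g)^2$, because membership in this ideal is a local condition. Both $\pi$ and $\nabla\pi$ are bounded.

Let $G$ be a regular function with $g=G$ for $r\geq r_0$. By Lemma~\ref{L:nash} we may assume that $G$ is $E$-radial there for some scale $E$. The distance from the $1$-jet of $G$ to the closed set of jets violating the radiality condition is a positive continuous semialgebraic function on $\{r\geq r_0\}$. So there are $\e_1>0$ and an integer $a>0$ such that a function $R$ is $E$-radial for $r\geq r_0$ whenever
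\begin{equation}\label{Eq:close}
|R-G|+|\nabla(R-G)|\leq\e_1(1+r^2)^{-a}\qquad(r\geq r_0).
\end{equation}

For a positive integer $N$ put
\[
R_1=\frac{(1+r^2)^NG+\sum g_i/\pi_i}{(1+r^2)^N+\sum1/\pi_i}.
\]
Multiplying the numerator and the denominator by $\pi$, we see that $R_1$ is regular and that $R_1-g_i$ is divisible by $\pi_i$ near $x_i$. Hence $\eta=(1+r^2)^a(g-R_1)/\pi$ is smooth. If $N$ is large, then $\eta$ and $\nabla\eta$ tend to $0$ at infinity.

We can approximate $\eta$ and its first derivatives, uniformly on $\R^M$, by a regular function $\eta'$ and its first derivatives. To do so, cut $\eta$ off, transfer it to $S^M$ by stereographic projection, and apply the Weierstrass theorem. The regular function $R=R_1+\pi(1+r^2)^{-a}\eta'$ satisfies
\[
R-g=\pi(1+r^2)^{-a}(\eta'-\eta).
\]
If the approximation is close enough, then \eqref{Eq:close} holds and Lemma~\ref{L:perturb} gives $R\sim g$.

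\subsection*{Proof of Claim 4}

Let $R=A/B$ with $B>0$, and choose a polynomial $\mu>R$. The polynomial
\[
Au(2-Bu)+\mu(Bu-1)^2=R+(\mu-R)(Bu-1)^2
\]
is the composition of $R^{[1]}$ with the diffeomorphism $(x,u)\mapsto(x,\sqrt{\mu-R}\,(Bu-1))$. This proves Claim~4 and completes the proof of Theorem~\ref{T:main}.

\section{Equivalence of end-trivial functions and polynomials}\label{S:endtrivial}

In Theorem~\ref{T:endtrivial}, (a) implies (b) by Lemmas~\ref{L:nash} and \ref{L:radial}, and (b) implies (c) by Lemma~\ref{L:normal}(3). We prove the two converse implications. In this section $E=\{0\}$, so that $\beta(y)=y$.

\subsection*{Proof that (c) implies (b) for $n\neq4,5$}

We first construct a complete vector field $\xi$ with $\xi f=1$ outside a compact set. Choose increasing regular values $t_i$ $(i\in\mathbb Z)$, tending to $\pm\infty$, such that each $[t_i,t_{i+1}]$ lies in an open interval $I_i$ over which $f$ is trivial near the end. Let $\kappa:\R^n\to[0,1]$ vanish near the critical points, with $C=\supp(1-\kappa)$ compact and disjoint from the fibers $f^{-1}(t_i)$.

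Patch $\kappa\nabla f/|\nabla f|^2$ with the field given by the trivialization over $I_i$. This gives a field $\xi_i$ on $f^{-1}(I_i)$, with $\xi_if=\kappa$, which equals the trivializing field outside a compact subset of $\R^n$. No trajectory of $\xi_i$ escapes to infinity in finite time while staying over a compact subset of $I_i$.

Use $\xi_{i-1}$ to trivialize $f$ over a small interval around $t_i$. The trajectories of $\xi_i$ then have the form $t\mapsto(h_t(x),t)$ for an isotopy $h_t$ of the fiber. Replace $h_t$ by $h_{\lambda(t)}$, where $\lambda$ is constant near the left end of the interval and is the identity near the right end. This splices $\xi_{i-1}$ to $\xi_i$. Doing so for all $i$, we get a complete field $\xi$ with $\xi f=\kappa$.

Let $F$ be the regular fiber in (c). A trajectory starting on $F$ which meets $C$ first does so within a bounded time, so the starting points of such trajectories form a bounded set. Choose a closed neighborhood $L\times[0,\infty)$ of the end of $F$ which avoids this set; here $L$ is a closed, possibly empty, manifold. The flow gives a closed embedding of $L\times[0,\infty)\times\R$ in $\R^n$ on which $f$ is the last coordinate. A point outside its image reaches $C$, or the relatively compact remainder of $F$, within a time bounded in terms of $|f|$. So $f$ is proper on the closure of the complement of the image.

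Let $\sigma$ be a smooth function of the middle coordinate which vanishes on $[0,1]$, has positive derivative on $(1,\infty)$ and tends to $\infty$. Extend it to $\R^n$ by zero. Then $\rho=f^2+\sigma$ is proper. Where $\sigma>0$, the map $(f,\rho)$ is a submersion. Where $\sigma=0$ and $\rho$ is large, we have $df\neq0$, and $vf=f$ implies $v\rho=2\rho$. So for large $\rho_0$ a partition of unity gives a field $v$ near $\{\rho\geq\rho_0\}$ with
\[
vf=f,\qquad\rho<v\rho<3\rho.
\]
Put $D=\{\rho\leq\rho_0\}$ and $w=f|_{\Pa D}$. The flow of $v$ identifies $\R^n\setminus\Int D$ with $\Pa D\times[0,\infty)$, in such a way that $f(\theta,s)=e^sw(\theta)$. Since $f$ has no critical point there, $0$ is a regular value of $w$.

It remains to show that $D$ is a ball. Its interior is diffeomorphic to $\R^n$. For $n\geq6$ it follows that $D$ is contractible with simply connected boundary, so $D$ is a ball by the $h$-cobordism theorem \cite[\S9]{Milnor}. For $n\leq3$ the boundary is a sphere, and the theorems of Schoenflies and Alexander apply. By uniqueness of collars, $f$ is $\{0\}$-conical.

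\subsection*{Proof that (b) implies (a)}

The flag of $f$ consists of one domain $W$. Let $H$ be the polynomial given for $W$ by Proposition~\ref{P:link}. Write $\nabla'$ for the part of the gradient tangent to the spheres. We claim that there are $a,c>0$ and $r_0\geq1$ such that, for $r\geq r_0$,
\begin{equation}\label{Eq:loj}
|\nabla'H|\leq r^{-a}\quad\Longrightarrow\quad|H|\geq r^{-a}\ \text{ and }\ |r\Pa_rH|\leq c|H|.
\end{equation}
Indeed, $|H|+|\nabla'H|\geq2r^{-b}$ for some $b>0$ and all large $r$. Put $a=b+2$, so that the hypothesis of \eqref{Eq:loj} gives $|H|\geq r^{-b}$. Let $\gamma(r)\in S_r$ be a semialgebraic curve on which the hypothesis holds. Since $\gamma'$ is bounded,
\[
r(H\circ\gamma)'=r\Pa_rH+O(r^{1-a}).
\]
Hence $r\Pa_rH/H$ tends to the exponent of $H\circ\gamma$ at infinity, which lies in $[-b,\deg H]$. The curve selection lemma gives \eqref{Eq:loj} with $c=b+\deg H+1$.

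\begin{lemma}\label{L:weight}
Let $r_1\geq r_0$. Suppose that smooth functions $\mu=\mu(r)>0$ and $Q$ satisfy
\[
r\mu'\geq(c+2)\mu,\qquad|Q|+r|\nabla Q|\leq\tfrac12\mu r^{-a}\qquad(r\geq r_1).
\]
Then $P=\mu H+Q$ is $\{0\}$-radial for $r\geq r_1$, and $|\nabla P|\geq\frac12\mu r^{-a-1}$ there.
\end{lemma}

\begin{proof}
If $|\nabla'H|>r^{-a}$, then $|\nabla'P|\geq\frac12\mu r^{-a}$, so the point is not a tangency point. Otherwise \eqref{Eq:loj} gives $\frac12\leq P/(\mu H)\leq\frac32$ and $r\Pa_rP/(\mu H)\geq\frac32$. Both assertions follow.
\end{proof}

Fix an integer $M$ with $2M\geq c+2$. By Lemma~\ref{L:weight}, the polynomial $G=r^{2M}H$ is $\{0\}$-conical with flag isotopic to $W$. By Lemma~\ref{L:flag}, $f$ is equivalent to a function $g$ which equals $G$ for $r\geq r_1$, where $r_1\geq r_0$. The critical points $x_j$ of $g$ lie in $\Int B_{r_1}$.

The Milnor numbers are finite, so there is $d$ such that every function vanishing to order $d$ at all the $x_j$ lies in $J(g)^2$. Let $\pi_1,\dots,\pi_p$ generate the ideal of polynomials with this property. By Hermite interpolation and Taylor's formula, we can write $g-G=T+\sum\pi_i\zeta_i$ with a polynomial $T$ and smooth functions $\zeta_i$. Approximate $\zeta_i$ by polynomials $\zeta'_i$ in the $C^1$-norm on $B_{4r_1}$, and put
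\begin{gather*}
Q=T+\sum\pi_i\zeta_i',\qquad\pi_0=\prod_j(r^2-|x_j|^2)^d,\\
\mu=r^{2M}+\pi_0\Bigl(\frac r{3r_1}\Bigr)^{2N},\qquad P=\mu H+Q,
\end{gather*}
where $N\geq M$. Then $P$ is a polynomial and $\pi_0\in J(g)^2$.

For $r\geq r_1$ the function $\pi_0$ is positive and non-decreasing, so $r\mu'\geq2M\mu$. The second inequality of Lemma~\ref{L:weight} holds on $r_1\leq r\leq4r_1$, for all $N$, if the approximation is close enough, because $g-G=0$ there. Once $Q$ is fixed, it holds on $r\geq4r_1$ for large $N$. So, for large $N$, the polynomial $P$ is $\{0\}$-radial for $r\geq r_1$, and $|\nabla P|\to\infty$. On $B_{2r_1}$ we have
\[
P-g=\sum_{i\geq1}\pi_i(\zeta'_i-\zeta_i)+\pi_0\Bigl(\frac r{3r_1}\Bigr)^{2N}H,
\]
and the coefficients of $\pi_0,\dots,\pi_p$ can be made arbitrarily $C^1$-small. Lemma~\ref{L:perturb} gives $P\sim g$, which completes the proof of Theorem~\ref{T:endtrivial}.

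\section{Applications}\label{S:appl}

\subsection{The obstruction for Nash functions}

\begin{corollary}
Let $f$ be a Nash function on $\R^n$ with finitely many critical points. Some suspension of $f$ is equivalent to a polynomial if and only if $\chi(f^{-1}(y))$ has the same parity for all but finitely many $y$.
\end{corollary}

\begin{proof}
The function $f$ satisfies (P1), and it satisfies (P2) by Lemmas~\ref{L:nash} and \ref{L:radial}. By Theorem~\ref{T:main}, it remains to see that (P3) is not affected by suspension. The Euler characteristic with compact supports satisfies
\[
\chi_c(f^{[k]}=y)=\chi_c(f=y)+\chi(S^{k-1})\,\chi_c(f<y).
\]
The last term is even, and $\chi_c=\pm\chi$ for a regular fiber.
\end{proof}

\begin{example}
The Nash function $x_1+\sqrt{1+x_1^2}$ on $\R^n$ has no critical point and is end-trivial at every $y\neq0$. Its fiber is empty for $y<0$ and is a hyperplane for $y>0$. Hence none of its suspensions is equivalent to a polynomial. In particular, end-triviality in Theorem~\ref{T:endtrivial} cannot be dropped even at one value.
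\end{example}

\subsection{Generic linear perturbations}

Hayano \cite{Hayano} showed that a generic linear perturbation makes a Nash function stable. The same perturbation makes it equivalent to a polynomial, with no suspension and with no exception in dimensions $4$ and $5$.

\begin{corollary}
Let $f$ be a Nash function on $\R^n$, $n\geq2$. For all $a\in\R^n$ outside a semialgebraic set of dimension less than $n$, the function $f_a(x)=f(x)-\langle a,x\rangle$ is equivalent to a polynomial.
\end{corollary}

\begin{proof}
Regard the graph of $\nabla f$ as a subset of $S^n\times\R^n$, where $S^n=\R^n\cup\{\infty\}$. Its frontier has dimension less than $n$. Hence so does the set of finite limits of $\nabla f$ along sequences tending to infinity. Let $a$ lie outside this set and outside the set of critical values of $\nabla f$. Then $|\nabla f_a|$ is bounded away from $0$ outside a compact set, and the critical points of $f_a$ are non-degenerate and finite in number. By Lemmas~\ref{L:nash} and \ref{L:radial}, $f_a$ is $\{0\}$-conical, so Theorem~\ref{T:endtrivial} applies.
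\end{proof}

\appendix

\section{Polynomials with a prescribed link at infinity}

The following proposition is a variant of the theorem of Calcut and King \cite{CK}, and we do not claim it as new. We include a proof because we need the isotopy class on round spheres. The idea of cutting a manifold into balls by spheres is due to Akbulut and King \cite{AK1,AK2}.

\begin{proposition}\label{P:link}
Let $n\geq2$ and let $W\subset S^{n-1}$ be a domain. There is a polynomial $H$ on $\R^n$ such that, for all large $r$, the value $0$ is a regular value of $H|_{S_r}$ and $\{H\leq0\}\cap S_r$ is isotopic to $rW$.
\end{proposition}

\begin{proof}
If $W$ is empty or the whole sphere, take $H=\pm1$. Otherwise move $W$ into the open upper hemisphere and project it to a domain in $\R^m$, where $m=n-1$.

\medskip\noindent\emph{Step 1. Chambers.}
Take a smooth triangulation $K$ of $W$ and an outer collar $\Pa W\times[0,1]$. Extend the barycentric coordinate $\lambda_v$ of each vertex $v$ by $\lambda_v(x,s)=(1-s)\lambda_v(x)$ on the collar, and by zero beyond it. This amounts to viewing $\Pa W\times[0,1)$ as the cone over $\Pa K$ without its apex. The functions $\lambda_v$ are Lipschitz and piecewise smooth. Put $\e=1/(m+2)$.

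Let $\sigma\in K$ have barycenter $b_\sigma$. The dilations about $b_\sigma$ are generated by a continuous, piecewise smooth vector field $\zeta_\sigma$ on the open star of $\sigma$. On each simplex it satisfies
\[
\zeta_\sigma\lambda_v=\lambda_v-\lambda_v(b_\sigma).
\]
Near $\{\lambda_v=\e\}$ this derivative is bounded away from zero. It is negative if $v\in\sigma$ and positive if $v\notin\sigma$.

We have $\zeta_\sigma(x)=x-b_\sigma+O(|x-b_\sigma|^2)$. Moreover, $\mu=1-(\dim\sigma+1)\min_{v\in\sigma}\lambda_v$ vanishes only at $b_\sigma$, and $\zeta_\sigma\mu=\mu$ on each of its smooth pieces. Near the compact set $T_\sigma=\{\lambda_v\geq\e/2\text{ for all }v\in\sigma\}$, we replace $\zeta_\sigma$ by a close smooth approximation. We choose it to equal $x-b_\sigma$ near $b_\sigma$, to increase $|x-b_\sigma|$ on a small ball about $b_\sigma$, and to increase $\mu$ outside a much smaller ball. The signs above are preserved, and every backward trajectory starting in $T_\sigma$ converges to $b_\sigma$. Hence a domain in $T_\sigma$ is a ball if it contains $b_\sigma$ in its interior and $\zeta_\sigma$ points outwards along its boundary. We also put $\zeta_\emptyset=-\Pa_s$ on the collar.

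Mollify $\lambda_v-\e$, approximate the result by a polynomial in the $C^1$-norm on a large ball, and subtract a high even power of a suitable multiple of $|x|$. We obtain polynomials $q_v$ which are close to $\lambda_v-\e$ on a ball $B$ containing the collar in its interior, and which satisfy $q_v\leq-\e/2$ outside $B$. By adding small constants we put their zero sets in general position.

For $\sigma\in K\cup\{\emptyset\}$, let $C_\sigma$ be the set where $q_v>0$ for $v\in\sigma$ and $q_v<0$ for $v\notin\sigma$. These \emph{chambers} partition the complement of the zero set of
\[
q=(1+|x|^2)^N\prod_vq_v,
\]
where $N$ is the number of simplices of $K$. We have $b_\sigma\in C_\sigma\subset T_\sigma$ for $\sigma\neq\emptyset$. The closure of $C_\emptyset$ misses $W$, and its frontier lies in the interior of the collar.

Mollification averages derivatives over small balls, so $\zeta_\sigma q_v$ has the signs found above near $\overline{C_\sigma}\cap\{q_v=0\}$. Therefore every unbounded term of $\sum_v\zeta_\sigma q_v/q_v$ is negative on $C_\sigma$, and
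\begin{equation}\label{Eq:log}
\zeta_\sigma\log|q|\to-\infty\quad\text{uniformly as }q\to0\text{ in }C_\sigma.
\end{equation}
Let $\phi$ be a positive smooth function, with $\phi/q^2$ bounded outside $B$. For large $z$, it follows from \eqref{Eq:log} that $\{zq^2\geq\phi\}$ meets each $C_\sigma$, $\sigma\neq\emptyset$, in a ball. It meets $C_\emptyset$ in a set $D$ bounded by a graph over $\Pa W$ in the collar. In particular $D$ is isotopic to $\R^m\setminus\Int W$.

\medskip\noindent\emph{Step 2. Holes.}
Join two chambers by an edge if they are adjacent at a point where $q=0$ and $dq\neq0$. By general position this graph is connected. Choose a spanning tree, and one such point $p_i$ for each of its $N$ edges. Put $a=c\prod_i|x-p_i|^2$, with $c>0$ so small that $a\leq|q|$ outside $B$, and define
\[
H(x,z)=z^2q(x)^2-za(x)+1.
\]
Then $H>0$ if $z\leq0$ or $x\notin B$. For $z>0$ we have $H\leq0$ if and only if $h_z\geq1/z$, where $h_z=a-zq^2$.

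Choose small disjoint neighborhoods $O_i$ of the $p_i$, with coordinates $(u,y)$ centered at $p_i$ such that $u=q$. Choose $\eta>0$ with $a\geq2\eta$ outside them. We claim that, for large $z$, the $p_i$ are the only critical points of $h_z$ in the compact set $\{|h_z|\leq\eta\}\subset B$.

Outside the $O_i$, the function $zq^2$ is bounded on this set and is at least $\eta$. By \eqref{Eq:log}, the derivative $\zeta_\sigma h_z=\zeta_\sigma a-2zq^2\,\zeta_\sigma\log|q|$ is positive there. In $O_i$, the function $a$ has a non-degenerate minimum at the origin, so $\Pa_ya=0$ defines a curve $y=y(u)$. On this curve $\Pa_uh_z=O(u)-2zu$ vanishes only at $u=0$. This proves the claim. Each $p_i$ is a non-degenerate critical point of index $1$ with value $0$.

By Step~1 with $\phi=a+\eta$, the set $\{h_z\leq-\eta\}$ consists of $D$ and $N$ balls. The set $\{h_z\leq1/z\}$ is obtained from it by attaching a $1$-handle for each $p_i$. Since $q\neq0$ wherever $h_z<0$, this handle joins the two chambers adjacent at $p_i$. The handles thus form our tree, and they cancel the balls one by one, starting from the leaves. So $\{h_z\leq1/z\}$ is $D$ with a collar added, and $\{H(\cdot,z)\leq0\}$ is isotopic to $W$. As $1/z$ is a regular value of $h_z$, Lemma~\ref{L:slice} completes the proof.
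\end{proof}

\end{document}
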